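\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\renewcommand{\epsilon}{\varepsilon}

\title{Waiting for Information:\\ A Short Proof that Resale Drives Prices to Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Ali, Chen-Zion, and Lillethun show that once two agents hold information that can be resold, its price vanishes in every Markovian equilibrium as offers become frequent. We give a short proof that follows the payoff of a single buyer and never solves for prices. It yields an explicit bound, of the order of the period length, that holds at every discount factor. The same payoff identity gives short proofs of their other main results: a monopolist earns rents from at most one buyer in a Markovian equilibrium, and she recovers her no-resale payoff through prepayments.
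\end{abstract}

\section{Introduction}

It has been understood since \citet{arrow} that whoever sells information also equips her customer to compete with her. \citet{acl}, henceforth ACL, measure this effect in a market with bilateral bargaining. They find that two informed agents suffice to push prices to $0$ in every Markovian equilibrium, whatever pattern of agreement and delay it prescribes. Our question concerns the proof: how much must one know about that pattern to reach this conclusion?

One fact suffices. Fix a buyer, and ask whether anybody else is currently being served. If so, he can wait for that sale at little cost. If not, he is the only customer in the market, and two sellers must compete for him. Either way he keeps almost his whole value. Because this is true of every buyer, almost nothing remains for the sellers.

\paragraph{Framework and Results:}
We work in ACL's model and rewrite its equilibrium conditions as one identity, which expresses an agent's payoff through her gains in her own meetings and the effects of other agents' trades. The two cases above are two applications of this identity (Lemma~\ref{lem:wait}). They deliver ACL's main result, their Proposition 3, as Proposition~\ref{prop:main} below. The bound is explicit and uniform across equilibria.

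We then use the identity to construct ACL's three equilibria: immediate agreement, the designated first buyer, and prepayment. These are their Propositions 2, 4, and 5, and our Propositions~\ref{prop:exist}, \ref{prop:first}, and \ref{prop:prepay}. Each construction reduces to one scalar linear equation per stage. The immediate agreement equilibrium turns out to exist for every period length, whereas ACL obtain it for short periods. No outside result is used.

\paragraph{Related Literature:}
The model, the limit results, and the three trading rules are due to ACL.\footnote{Numbering and comparisons of proofs refer to the arXiv text of ACL; we have not compared it with the journal version.} Their proof first determines prices under an arbitrary trading rule, from a linear system with one equation per active link that is inverted using the theory of M-matrices. It takes limits in that system, and then shows by a second induction that every state with competing sellers has at least two active links. Their existence proof signs prices by comparing first- and second-order terms in the friction, and their prepay proof inverts another matrix. We need none of these steps, and in particular no version of their Proposition 1 or Lemma 1.

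Our ingredients have precedents. Writing payoffs in terms of gains from trade is standard in search and bargaining; see \citet{shimer} and \citet{manea2011}. The intuition that a buyer can wait for someone else to buy first appears in ACL's two-buyer example and is central to \citet{henry}. ACL also appeal to a seller who is left out of a trade, in order to exclude states with a single active link. What we add is that these ideas give a bound on one buyer's payoff that can be iterated on its own, with no inductive knowledge of future prices. Earlier, \citet{polanski} showed that information is free on links that lie on a cycle of the trading network, and \citet{manea2021} characterizes the division of profits on general networks. Both focus on equilibria with immediate agreement.

\section{Examples}\label{sec:examples}

Suppose that information is worth $1$ and that gains from trade are split equally. Let $\epsilon$ be the discount rate divided by the rate at which a given pair meets.

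\subsection{One Buyer: Competition}
Two sellers (each ``she'') face one buyer (``he''). Let $u_s$ and $u_b$ be their payoffs from waiting, so that a meeting creates the gain $g=1-u_s-u_b$. The buyer collects $g/2$ when he meets either seller. A seller collects $g/2$ when she meets the buyer and loses $u_s$ when her rival does. Thus
\[
\epsilon u_b=g,\qquad \epsilon u_s=g/2-u_s .
\]
The first equation makes the gain small, $g\le\epsilon$. The second makes the seller's payoff smaller still, $u_s\le g/2$. Hence the buyer loses only $1-u_b=g+u_s\le 3\epsilon/2$. The exact price is $\epsilon/(1+2\epsilon)$.

\subsection{Two Buyers: Waiting}
Now add a second buyer $b'$. If either seller is willing to serve $b'$, then $b$ can wait for that sale at a cost of at most $\epsilon$, after which he is in the position just described. If neither is, then $b$ is already the only customer and the same two estimates apply to him. The general proof repeats this step.

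\section{Model}

\paragraph{Environment:}
The set $A$ of $n\ge3$ agents consists of at least one initial seller and $n_B\ge 1$ initial buyers. A buyer obtains $v>0$ when he becomes informed and can thereafter sell the information himself. In each period one link, meaning a pair of agents, is drawn; each has probability $\rho=2/(n(n-1))$. When an informed agent $s$ meets an uninformed agent $b$, they disagree ($D$), transfer only money ($A_M$), or transfer information at a price ($A_I$). Nothing happens in other meetings. The informed party has bargaining weight $w\in(0,1)$. Periods have length $\Delta$, and the discount factor is $\delta=e^{-r\Delta}$ with $r>0$.\footnote{ACL write $r\ge0$, but their proof also uses $\delta<1$. When $r=0$ the period length plays no role.} We measure frictions by
\[
\epsilon\equiv\frac{1-\delta}{\delta\rho}>0 .
\]
All limits are taken as $\Delta\to0$, so that $\epsilon=O(\Delta)$.

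\paragraph{Solution Concept:}
Behavior depends on the history through a state $z$, which includes the set $M$ of informed agents and is unchanged by disagreement. In a \emph{Markovian} equilibrium $z=M$. In Section~\ref{sec:prepay} the state also records who has prepaid. Let $V(i,z)$ be the value of agent $i$ before a link is drawn, and write $u_i(z)\equiv\delta V(i,z)$.

Suppose that $s$ and $b$ choose an outcome $\alpha$ that leads to state $z'$, and that $b$ pays $p\in\mathbb R$. Relative to disagreement, they gain
\[
p+u_s(z')-u_s(z)\qquad\text{and}\qquad v\mathbf 1\{\alpha=A_I\}-p+u_b(z')-u_b(z),
\]
respectively. The sum is the \emph{joint gain} from $\alpha$.

\begin{definition}
An \textbf{equilibrium} consists of outcomes, prices, and values that satisfy the following at every state $z$.
\begin{enumerate}
\item \textbf{Nash Bargaining:} Each pair $s,b$ chooses an outcome with the largest joint gain, at the price $p(s,b,z)$ that gives $s$ the share $w$ of that gain.
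\item \textbf{Rational Expectations:} $V(i,z)=\rho\sum_\ell\,[f_i(\ell,z)+u_i(z_\ell)]$ for every $i$, where $f_i(\ell,z)$ is the current payoff of $i$ and $z_\ell$ is the next state when link $\ell$ is drawn.
\end{enumerate}
\end{definition}

This is ACL's definition, written for behavior that depends on a state. Let $g_\ell(z)$ be the joint gain from the outcome chosen on $\ell$. In equilibrium $g_\ell(z)\ge0$, because disagreement is available. The price is
\begin{equation}\label{eq:price}
p(s,b,z)=w\,g_{sb}(z)+u_s(z)-u_s(z_{sb}).
\end{equation}
Call $\ell$ \emph{active} if $z_\ell\ne z$. On an inactive link, both the gain and the price are $0$.

\section{The Value of Waiting}

We first derive the payoff identity and record that equilibria exist. We then bound prices across all Markovian equilibria. Throughout, $k\equiv|A\setminus M|$ is the number of uninformed agents, and $M+b$ stands for $M\cup\{b\}$.

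\subsection{Preliminary Results}

Let prices be given by \eqref{eq:price}. Subtracting $u_i(z)$ from both sides of Rational Expectations and dividing by $\rho$ gives
\begin{equation}\label{eq:flow}
\epsilon u_i(z)=\sum_{\ell\text{ active}}\bigl[f_i(\ell,z)+u_i(z_\ell)-u_i(z)\bigr].
\end{equation}
If $i\in\ell$, the bracket equals $w_ig_\ell(z)$, where $w_i=w$ for an informed agent and $w_i=1-w$ for an uninformed one. If $i\notin\ell$, then $f_i(\ell,z)=0$. So, writing $N_i$ for the number of active links that exclude $i$, Rational Expectations is equivalent to
\begin{equation}\label{eq:key}
(\epsilon+N_i)\,u_i(z)=\underbrace{w_i\sum_{\text{active }\ell\ni i}g_\ell(z)}_{\text{Own Meetings}}+\underbrace{\sum_{\text{active }\ell\not\ni i}u_i(z_\ell)}_{\text{Others' Trades}} .
\end{equation}

\begin{lemma}\label{lem:bounds}
In every Markovian equilibrium, $u_i(M)\ge0$ for all $i$, and $\sum_{i\in A}u_i(M)\le kv$.
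\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, no link is active and all values are $0$. If $k\ge1$, the right side of \eqref{eq:key} is nonnegative, which gives the first claim. For the second, let $W=\sum_iu_i$ and let $L$ be the number of active links. Payments cancel when we sum \eqref{eq:flow} over $i$, so $(\epsilon+L)W(M)=\sum_{\ell\text{ active}}[v+W(M_\ell)]\le Lkv$.
\end{proof}

The bound on the sum is an accounting statement. Its proof uses only \eqref{eq:flow} at $M$ and at later states, and it does not require outcomes to be optimal.

A Markovian equilibrium features \emph{immediate agreement} if information is sold whenever an informed agent meets an uninformed one.

\begin{proposition}\label{prop:exist}
For every $\Delta>0$ there is an immediate agreement equilibrium. When $m<n$ agents are informed, each of them has the same value $u_s=a_m\ge0$, each uninformed agent has the same value $u_b=c_m\le v$, and every sale has a strictly positive joint gain.
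\end{proposition}

The proof is in the Appendix. We use this result only to construct equilibria, and the bound on prices does not depend on it.

\subsection{Main Results: One Buyer at a Time}

The following lemma carries the argument.

\begin{lemma}\label{lem:wait}
Consider a Markovian equilibrium, a state $M$, and a buyer $b\notin M$. If $|M|\ge2$, or if some active link excludes $b$, then
\[
v-u_b(M)\le\Bigl(k+\frac{2w}{1-w}\Bigr)\epsilon v .
\]
\end{lemma}

\begin{proof}
We use induction on $k$, and we may assume that $u_b(M)\le v$. When $k=1$, only the second case below can arise.

\smallskip\noindent\textbf{Some active link excludes $b$:}
Among the states to which these $N_b\ge1$ links lead, let $M'$ be the worst for $b$. By \eqref{eq:key}, $(\epsilon+N_b)u_b(M)\ge N_bu_b(M')$, and therefore
\[
u_b(M)\ge u_b(M')-\epsilon v .
\]
The state $M'$ has at least two informed agents and $k-1$ uninformed ones, including $b$. The inductive hypothesis at $M'$ gives the claim.

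\smallskip\noindent\textbf{Every active link includes $b$:}
At least one link is active, since otherwise all values at $M$ would be $0$ and a sale to $b$ would have joint gain at least $v$. By hypothesis $|M|\ge2$, so we can choose $s\in M$ who is not on that link. Then $N_s\ge1$. Put $g=g_{sb}(M)\ge0$. Every active link leads to $M+b$, so \eqref{eq:key} for $b$ and for $s$ gives
\[
(1-w)g\le\epsilon u_b(M)\le\epsilon v,
\qquad
u_s(M)-u_s(M+b)=\frac{wg-\epsilon u_s(M)}{N_s}\le wg .
\]
Since $s$ and $b$ are free to trade information, and $u_b(M+b)\ge0$,
\[
g\ \ge\ v+u_b(M+b)-u_b(M)+u_s(M+b)-u_s(M)\ \ge\ v-u_b(M)-wg .
\]
Hence $v-u_b(M)\le(1+w)g\le\frac{1+w}{1-w}\,\epsilon v=\bigl(1+\frac{2w}{1-w}\bigr)\epsilon v$.
\end{proof}

The main result now follows by adding up across buyers. Define
\[
\eta\equiv\Bigl(n+\frac{2w}{1-w}\Bigr)\epsilon v=O(\Delta).
\]

\begin{proposition}\label{prop:main}
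Consider any $\Delta>0$, any Markovian equilibrium, and any state $M$ with at least two informed agents. Then
\[
\sum_{s\in M}u_s(M)\le k\eta
\qquad\text{and}\qquad
|p(s,b,M)|\le k\eta\quad\text{for all }s\in M,\ b\notin M .
\]
In particular, these prices converge to $0$, uniformly across Markovian equilibria. The same bounds hold if $|M|=1$ and at least two links are active.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:wait} applies to every buyer; when $|M|=1$, this is because two active links must involve different buyers. So each of the $k$ buyers has a value of at least $v-\eta$, and Lemma~\ref{lem:bounds} leaves at most $k\eta$ for the informed agents together. By the same reasoning, the value of each informed agent at $M+b$ lies in $[0,(k-1)\eta]$.

Prices on inactive links are $0$. On an active link $sb$, both parties weakly gain, so
\[
-k\eta\ \le\ u_s(M)-u_s(M+b)\ \le\ p(s,b,M)\ \le\ v-u_b(M)+u_b(M+b)\ \le\ k\eta .\qedhere
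\]
\end{proof}

The exact price in Section~\ref{sec:examples} shows that the order $\Delta$ cannot be improved. The proof also covers the buyer-specific values $v_b>0$ and link-specific weights that ACL mention. In that case the weights move inside the first sum in \eqref{eq:key}, and $\sum_{b\notin M}v_b$ replaces $kv$ in Lemma~\ref{lem:bounds}. Lemma~\ref{lem:wait} holds with $v_b$ and the largest seller's weight, and $\eta$ is computed from the largest value and that weight.

Proposition~\ref{prop:main} leaves one source of rents: a monopolist who will sell first to only one buyer. She then earns about $wv$, as against the $n_Bwv$ that she would earn by bargaining separately with buyers who cannot resell.

\begin{proposition}\label{prop:first}
Let $s$ be the only initial seller.
\begin{enumerate}
\item In every Markovian equilibrium, $V(s,\{s\})\le(wv+n\eta)/\delta$. This bound converges to $wv$.
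\item For all small $\Delta$ and every buyer $b$, there is a Markovian equilibrium in which $sb$ is the only active link at the outset and immediate agreement follows the first sale. The first price converges to $wv$, and all other prices converge to $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If no link is active at $\{s\}$, the seller's value is $0$. If two or more are, Proposition~\ref{prop:main} gives the bound. Suppose then that only $sb$ is active. Let $T=v+u_s(\{s,b\})+u_b(\{s,b\})$, so that $v\le T\le v+n\eta$ by Lemma~\ref{lem:bounds} and Proposition~\ref{prop:main}. At $\{s\}$, \eqref{eq:key} reads $\epsilon u_s=wg$ and $\epsilon u_b=(1-w)g$, where $g=T-u_s-u_b$. Solving, and applying \eqref{eq:key} to each other buyer $b'$, we obtain
\begin{equation}\label{eq:single}
g=\frac{\epsilon T}{1+\epsilon},\qquad
u_s=\frac{wT}{1+\epsilon},\qquad
u_b=\frac{(1-w)T}{1+\epsilon},\qquad
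u_{b'}=\frac{u_{b'}(\{s,b\})}{1+\epsilon}.
\end{equation}
This proves the first part.

For the second, play the equilibrium of Proposition~\ref{prop:exist} at all states other than $\{s\}$, and define values at $\{s\}$ by \eqref{eq:single}. Proposition~\ref{prop:main} and Lemma~\ref{lem:wait}, applied to the immediate agreement equilibrium, show that later prices vanish, $a_2\to0$, and $c_2\to v$. Hence $T=v+2a_2\to v$, and by \eqref{eq:price} the first price is $wT-a_2\to wv$. It remains to check the outcomes at $\{s\}$. Both $D$ and $A_M$ have joint gain $0$. A sale to $b$ has joint gain $g>0$. A sale to $b'\ne b$ has joint gain $T-u_s-u_{b'}\to-wv<0$. So the prescribed outcomes are optimal for small $\Delta$.
\end{proof}

\section{The Prepay Equilibrium}\label{sec:prepay}

ACL show that a single seller $s$ does much better if play can depend on past payments. Let the state be $(M,K)$, where $K$ is the set of buyers who have \emph{prepaid}, that is, reached the outcome $A_M$ with $s$. Let $j\equiv n_B-|K|$. Their trading rule is as follows.
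\begin{itemize}
\item If $M=\{s\}$ and $j\ge2$, the seller takes a prepayment from any buyer outside $K$ and disagrees with the others.
\item If $M=\{s\}$ and $j=1$, she sells information to the buyer outside $K$ and disagrees with the others.
\item If $M\ne\{s\}$ or $j=0$, there is immediate agreement.
\end{itemize}

\begin{proposition}\label{prop:prepay}
For all small $\Delta$, this rule is part of an equilibrium. The $n_B-1$ prepayments and the price of the sale at $M=\{s\}$, $j=1$ each converge to $wv$. All other prices converge to $0$, and the seller's payoff converges to $n_Bwv$.
\end{proposition}

The proof is in the Appendix, and its logic can be read from \eqref{eq:key}. Before the first sale the seller is on every active link, so the gain in each of her meetings is of order $\epsilon$. A buyer's payoff is therefore close to what he would obtain by letting all the others go first. Under this rule, doing so makes him the designated first buyer, with a payoff near $(1-w)v$. Prepaying secures a continuation payoff near $v$, so it must cost about $wv$.

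\section{Conclusion}

Both of ACL's findings come down to what a buyer obtains by letting others trade before him. In a Markovian equilibrium with two informed agents, he ends up facing competing sellers, and so he pays almost nothing. In the prepay equilibrium he ends up facing a monopolist, and so he pays the bilateral price.

\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
We construct $a_m$, $c_m$, and the joint gain $g_m$ from a sale by backward induction on $m$. Set $a_n=c_n=0$; the number $c_n$ appears only with coefficient $0$. Suppose that $a_{m+1}\ge0$ and $c_{m+1}\le v$, and let $k=n-m$. Under immediate agreement, \eqref{eq:key} reads
\[
a_m=\frac{kw\,g_m+(m-1)k\,a_{m+1}}{\epsilon+(m-1)k},
\qquad
c_m=\frac{m(1-w)\,g_m+m(k-1)\,c_{m+1}}{\epsilon+m(k-1)},
\]
and the definition of the joint gain reads
\[
g_m+a_m+c_m=v+2a_{m+1}.
\]
After substitution, the left side of the last equation is a strictly increasing affine function of $g_m$. At $g_m=0$ we would have $a_m\le a_{m+1}$ and $c_m<v$, so the left side would be smaller than the right. The equation therefore has a unique solution, with $g_m>0$ and hence $a_m\ge0$.

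With prices given by \eqref{eq:price}, equation \eqref{eq:flow} now holds at all states with at least $m$ informed agents. The accounting bound in Lemma~\ref{lem:bounds} gives $ma_m+kc_m\le kv$. Thus $c_m\le v$, which completes the induction. Every sale is optimal, because $g_m>0$ while $D$ and $A_M$ have joint gain $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prepay}]
If $M\ne\{s\}$ or $j=0$, use the values and prices of Proposition~\ref{prop:exist}. A prepayment at such a state changes nobody's value, so the equilibrium conditions hold there. These prices vanish by Proposition~\ref{prop:main}, which covers $M=\{s\}$ because $n_B\ge2$ links are then active. As before, any first sale gives the trading pair the total $T=v+2a_2\to v$.

\smallskip\noindent\underline{Values and Prices:}
For $M=\{s\}$ and $j\ge1$, let $\pi_j$, $x_j$, and $y_j$ denote the values $u_i$ of the seller, a buyer outside $K$, and a buyer in $K$. Let $\gamma_j$ be the joint gain on an active link. We construct these numbers by induction on $j$ so that $\gamma_j>0$ for small $\Delta$ and
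\begin{equation}\label{eq:limits}
\pi_j\to jwv,\qquad x_j\to(1-w)v,\qquad y_j\to v .
\end{equation}
For $j=1$ they are given by \eqref{eq:single}, and the price is $wT-a_2\to wv$. For $j\ge2$, \eqref{eq:key} reads
\[
\epsilon\pi_j=jw\gamma_j,\qquad
(\epsilon+j-1)x_j=(1-w)\gamma_j+(j-1)x_{j-1},\qquad
(\epsilon+j)y_j=jy_{j-1},
\]
and the definition of the joint gain reads $\gamma_j+\pi_j+x_j=\pi_{j-1}+y_{j-1}$. Substituting for $\pi_j$ and $x_j$ gives
\[
\frac{\gamma_j}{\epsilon}\Bigl[\epsilon+jw+\frac{\epsilon(1-w)}{\epsilon+j-1}\Bigr]
=\pi_{j-1}+y_{j-1}-\frac{j-1}{\epsilon+j-1}\,x_{j-1},
\]
which determines $\gamma_j$. The bracket converges to $jw$, and the right side converges to $(j-1)wv+v-(1-w)v=jwv$. Hence $\gamma_j/\epsilon\to v$. This gives \eqref{eq:limits}, and $\gamma_j>0$ for small $\Delta$. By \eqref{eq:price}, the prepayment is $w\gamma_j+\pi_j-\pi_{j-1}\to wv$. The seller's initial payoff is $\pi_{n_B}/\delta\to n_Bwv$.

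\smallskip\noindent\underline{Trading Decisions:}
Suppose that the seller meets a buyer in $K$. Another prepayment leaves the state unchanged and has joint gain $0$, while a sale has joint gain $T-\pi_j-y_j\to-jwv<0$. So disagreement is optimal.

Suppose that she meets a buyer outside $K$. The prescribed outcome has joint gain $\gamma_j>0$, and so it beats disagreement. If $j\ge2$, the remaining option is a sale, with joint gain $T-\pi_j-x_j\to-(j-1)wv<0$. If $j=1$, the remaining option is a prepayment. That leads to immediate agreement at $M=\{s\}$ and gives the pair $a_1+c_1=T-g_1$, which is less than the total $T$ from the prescribed sale.

There are finitely many comparisons, so all of them hold once $\Delta$ is small enough.
\end{proof}

\begin{thebibliography}{9}

\bibitem[Ali, Chen-Zion, and Lillethun(2024)]{acl}
Ali, S.~N., A.~Chen-Zion, and E.~Lillethun (2024): ``Reselling Information,'' \emph{Games and Economic Behavior}, 148, 23--43. Preprint arXiv:2004.01788, first posted April 2020.

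\bibitem[Arrow(1962)]{arrow}
Arrow, K.~J. (1962): ``Economic Welfare and the Allocation of Resources for Invention,'' in \emph{The Rate and Direction of Inventive Activity}, Princeton University Press, 609--626.

\bibitem[Henry and Ponce(2011)]{henry}
Henry, E., and C.~J. Ponce (2011): ``Waiting to Imitate: On the Dynamic Pricing of Knowledge,'' \emph{Journal of Political Economy}, 119, 959--981.

\bibitem[Manea(2011)]{manea2011}
Manea, M. (2011): ``Bargaining in Stationary Networks,'' \emph{American Economic Review}, 101, 2042--2080.

\bibitem[Manea(2021)]{manea2021}
Manea, M. (2021): ``Bottleneck Links, Essential Intermediaries, and Competing Paths of Diffusion in Networks,'' \emph{Theoretical Economics}, 16, 1017--1053.

\bibitem[Polanski(2007)]{polanski}
Polanski, A. (2007): ``A Decentralized Model of Information Pricing in Networks,'' \emph{Journal of Economic Theory}, 136, 497--512.

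\bibitem[Shimer and Smith(2000)]{shimer}
Shimer, R., and L.~Smith (2000): ``Assortative Matching and Search,'' \emph{Econometrica}, 68, 343--369.

\end{thebibliography}

\end{document}
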